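\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\p}{\mathcal{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\cw}{\curlywedge}
\newcommand{\cb}{\mathrm{CB}}
\newcommand{\Fc}{F_{\aleph_0}(X)}

\begin{document}
\title{\bf Presentation ranks and compactness:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quorning associated a co-analytic rank $\phi_\p$ on the countable closed subsets of a Polish space $X$ with every presentation $\p$ of $X$. She showed that comparing these ranks with the Cantor-Bendixson rank detects whether $X$ is compact and whether it is $\sigma$-compact. We give short, elementary proofs of both characterizations. The upper bounds come from one application of the Lebesgue number lemma, and the lower bounds from one tree of balls. For $\sigma$-compact spaces the argument also improves the original estimate to $\phi_\p(F)\leq |F|_\cb+\beta_\p$, where the countable ordinal $\beta_\p$ does not depend on $F$.
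\end{abstract}

\section*{Introduction}

This paper concerns ranks on the set $\Fc$ of countable closed subsets of a Polish space $X$. The classical example is the Cantor-Bendixson rank $|F|_\cb$, which fails to be a co-analytic rank unless $X$ is $\sigma$-compact. Quorning \cite{Q18,Q22} found a substitute that works in every Polish space. She fixes a presentation $\p$ of $X$, that is, a complete compatible metric and a dense sequence, and runs the Cantor-Bendixson process on basic balls in place of points.

\begin{thm}[Quorning]\label{rank}
The length $\phi_\p(F)$ of this process is a co-analytic rank on $\Fc$, whatever the presentation $\p$.
\end{thm}

Her main results say when $\phi_\p$ can be estimated in terms of the Cantor-Bendixson rank, and our purpose is to prove them more simply.

\begin{thm}[Quorning]\label{A}
For a Polish space $X$, these conditions are equivalent:
\begin{itemize}
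\item[1)] $X$ is compact.
\item[2)] A single function $f\colon\omega_1\to\omega_1$ satisfies $\phi_\p(F)\leq f(|F|_\cb)$ for all presentations $\p$ of $X$ and all $F\in\Fc$.
\item[3)] $\phi_\p(F)<\omega|F|_\cb$ for all presentations $\p$ of $X$ and all non-empty $F\in\Fc$.
\end{itemize}
\end{thm}

The empty set has to be left out of 3), as it tacitly is in \cite{Q18}, since both of its ranks are $0$. In the next statement $|X|_{K_\sigma}$ is the $K_\sigma$-rank of $X$, recalled in Section 1. The equivalence of 1), 2) and 3) is Quorning's. Condition 4) sharpens 3) and is, as far as we know, new.

\begin{thm}\label{B}
For a Polish space $X$, these conditions are equivalent:
\begin{itemize}
\item[1)] $X$ is $\sigma$-compact.
\item[2)] There are a presentation $\p$ and a function $f\colon\omega_1\to\omega_1$ with $\phi_\p(F)\leq f(|F|_\cb)$ for all $F\in\Fc$.
\item[3)] Every presentation $\p$ admits $\alpha_\p,\beta_\p<\omega_1$ with
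\[\phi_\p(F)\leq(\omega|F|_\cb+\alpha_\p)|X|_{K_\sigma}+\beta_\p\quad\text{for all }F\in\Fc.\]
\item[4)] Every presentation $\p$ admits $\beta_\p<\omega_1$ with
\[\phi_\p(F)\leq|F|_\cb+\beta_\p\quad\text{for all }F\in\Fc.\]
\end{itemize}
\end{thm}

The only earlier proofs known to us are Quorning's. Our comparisons and statement numbers refer to \cite{Q18}; we have not seen the full text of the journal version \cite{Q22}.

In the compact case, her upper bound rests on the observation that $\omega$ steps on balls account for one Cantor-Bendixson derivative \cite[Lemma 4.8]{Q18}. A separate chain of propositions makes the inequality strict. In the $\sigma$-compact case she stratifies $X$ by its transfinite $K_\sigma$-derivatives, attaches two families of balls to each stratum, and removes these by a further transfinite induction. We keep her observation, as well as her use of well-founded families of balls to obtain constants, but we put the observation in a form that yields each bound by one short induction (Lemma \ref{descent}). No stratification is needed: any countable cover by compact sets will do.

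For the converse implications she recursively builds homeomorphisms of $\omega^\omega$ that raise the rank of a discrete set. She carries these examples into non-compact spaces by extending complete metrics and comparing the ranks before and after extension, and into non-$\sigma$-compact spaces by Hurewicz's theorem and the Boundedness Theorem. We use a configuration of points whose large rank follows from the triangle inequality, regardless of the surrounding space (Lemma \ref{scheme}). Ranks then never have to be transferred between spaces, and neither characterization uses the theory of co-analytic sets.

Two classical devices serve to place the configuration in $X$. One is the construction from the usual proof of Hurewicz's theorem \cite[Theorem 7.10]{Kechris}, run along a well-founded tree. The other is Bing's method of adding shortcuts to a metric \cite{Bing}, which Quorning also uses. We need only an easy case of it and prove that case in full.

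Section 1 lists the standard facts we use. Section 2 recalls the ranks and, for completeness, Quorning's proof of Theorem \ref{rank}. Section 3 produces discrete sets of large rank. Section 4 proves the upper bounds and deduces Theorems \ref{A} and \ref{B}.

\section{Preliminaries}

Throughout, $X$ is a non-empty Polish space and $F(X)$ is the Effros Borel space of its closed subsets. We write $F^\alpha$ for the $\alpha$th Cantor-Bendixson derivative of $F\in F(X)$. The set $F$ is countable exactly when some $F^\alpha$ is empty, and the least such $\alpha$ is then its \textbf{Cantor-Bendixson rank} $|F|_\cb<\omega_1$. A non-empty closed discrete set has rank $1$.

Delete from $X$ the points that have a compact neighbourhood, do the same in the remaining space, and continue transfinitely. The \textbf{$K_\sigma$-rank} $|X|_{K_\sigma}$ is the stage at which this stabilizes. All we need is that $|X|_{K_\sigma}\geq1$ for $\sigma$-compact $X$, which follows from the Baire category theorem.

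We use the \textbf{Lebesgue number lemma} in the following form. If a compact subset $C$ of a metric space is covered by open sets, then there is $\epsilon>0$ such that every set of diameter at most $\epsilon$ that meets $C$ lies in a member of the cover. We also use that a well-founded relation $\lhd$ on a countable set admits a map $\rho$ into a countable ordinal such that $m\lhd n$ implies $\rho(m)<\rho(n)$.

All ordinals $\xi$ and $\delta\geq1$ satisfy
\begin{equation}\label{absorb}
\delta(\xi+1)\leq\xi+\delta^\omega.
\end{equation}
To see this, divide $\xi$ by $\delta^\omega$ to find $\eta$ with $\delta^\omega\eta\leq\xi<\delta^\omega(\eta+1)$. Since $\delta\delta^\omega=\delta^\omega$, we get $\delta(\xi+1)\leq\delta\delta^\omega(\eta+1)=\delta^\omega\eta+\delta^\omega\leq\xi+\delta^\omega$. The ordinal power $\delta^\omega$ is countable when $\delta$ is.

The last fact is needed only for Theorem \ref{rank}. It is \cite[Theorem 34.10]{Kechris} for a countable discrete space; see \cite[Section 34.B]{Kechris} for the definition of a co-analytic rank. Iterates of an operator are defined by intersection at limit stages.

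\begin{thm}\label{derivative}
Let $I$ be countable, and let $D\colon P(I)\to P(I)$ be Borel and monotone with $D(A)\subseteq A$ for all $A$. Then the set of those $A$ for which some iterate $D^\eta(A)$ is empty is co-analytic, and the least such $\eta$ defines a co-analytic rank on it.
\end{thm}

\section{The construction}

Everything in this section is from \cite{Q18}. Fix a \textbf{presentation} $\p=(X,d,(x_i)_{i\in\omega})$, so that $d$ is a complete compatible metric and $(x_i)_i$ is dense. For a pair $n=(n(0),n(1))\in\omega^2$, let $B(n)$ and $\ol B(n)$ be the open and the closed ball with centre $x_{n(0)}$ and radius $2^{-n(1)-1}$. Write
\begin{align*}
n\prec m&\iff n(1)<m(1)\text{ and }\ol B(m)\subseteq B(n),\\
n\cw m&\iff\ol B(n)\cap\ol B(m)=\emptyset.
\end{align*}
The relation $\prec$ is transitive. For $A\subseteq\omega^2$ and $F\in F(X)$ put
\begin{align*}
D(A)&=\set{n\in A\mid n\prec u,\ n\prec v\text{ and }u\cw v\text{ for some }u,v\in A},\\
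A_F&=\set{n\in\omega^2\mid B(n)\cap F\neq\emptyset},
\end{align*}
and abbreviate $D^\eta(A_F)$ to $A_F^\eta$.

\begin{prop}\label{countable}
A closed set $F$ is countable if and only if $A_F^\eta=\emptyset$ for some $\eta<\omega_1$.
\end{prop}

\begin{proof}
The sets $A_F^\eta$ stabilize at a countable stage, at the largest $A\subseteq A_F$ with $D(A)=A$. If $A\neq\emptyset$, repeated splitting within $A$ gives a Cantor scheme of closed balls that meet $F$ and whose radii tend to $0$. By completeness, $F$ is then uncountable. Conversely, an uncountable $F$ contains a non-empty perfect set $P$. Then $D(A_P)=A_P$, so $A\supseteq A_P\neq\emptyset$.
\end{proof}

The \textbf{presentation rank} $\phi_\p(F)$ of $F\in\Fc$ is the least $\eta$ with $A_F^\eta=\emptyset$.

\begin{proof}[Proof of Theorem \ref{rank}]
The operator $D$ is Borel, since its definition quantifies only over $\omega^2$. By Proposition \ref{countable}, $\phi_\p$ is the pullback of the rank in Theorem \ref{derivative} under the Borel map $F\mapsto A_F$.
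\end{proof}

\section{Discrete sets of large rank}

Fix $\alpha<\omega_1$. Let $T$ be the tree of all finite sequences
\[s=((\beta_1,i_1),\dots,(\beta_k,i_k)),\qquad\alpha>\beta_1>\dots>\beta_k,\quad i_1,\dots,i_k\in\set{0,1}.\]
This is the usual tree of decreasing sequences of ordinals, with every entry available in two copies. It is countable and has no infinite branch. We write $|s|=k$ and $o(s)=\beta_k$, with $o(\emptyset)=\alpha$. The \textbf{children} of $s$ are its extensions by one entry.

\begin{defi}
An \textbf{$\alpha$-scheme} in a metric space $(Z,d)$ consists of points $y_s\in Z$ and radii $r_s\in\set{2^{-k-1}\mid k\in\omega}$, for $s\in T$, such that:
\begin{itemize}
\item[(a)] $d(y_s,y_t)+r_t<r_s$ whenever $t$ is a child of $s$;
\item[(b)] $r_t=r_{t'}$ and $d(y_t,y_{t'})\geq3r_t$ whenever $t,t'$ are distinct children of one node.
\end{itemize}
\end{defi}

\begin{lem}\label{scheme}
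Let $F=\set{y_s\mid s\in T}$ be the set of points of an $\alpha$-scheme in $(Z,d)$.
\begin{itemize}
\item[1)] Every Cauchy sequence in $F$ takes only finitely many values. In particular, $F$ is closed and discrete.
\item[2)] If $\p$ is a presentation of $Z$ with metric $d$ whose dense sequence includes $F$, then $\phi_\p(F)>\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
1) Let $S\subseteq T$ be infinite. By K\"onig's lemma, some node has infinitely many children that are initial segments of members of $S$. Let $r$ be the common radius of these children. By (a), $d(y_t,y_u)<r_t$ whenever $u$ extends $t$. Hence, by (b), $\set{y_u\mid u\in S}$ contains infinitely many points at mutual distances greater than $r$, and so is not the range of a Cauchy sequence.

2) Let $n_s\in\omega^2$ name the centre $y_s$ and the radius $r_s$. If $t,t'$ are distinct children of $s$, then $n_s\prec n_t$ by (a) and $n_t\cw n_{t'}$ by (b). By induction on $\eta$, we have $n_s\in A_F^\eta$ whenever $o(s)\geq\eta$. Indeed, the zero and limit cases are immediate, and the step from $\eta$ to $\eta+1$ is witnessed by the children $s^\frown(\eta,0)$ and $s^\frown(\eta,1)$. Thus $n_\emptyset\in A_F^\alpha$.
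\end{proof}

\subsection{A fixed presentation}

\begin{prop}\label{fixed}
If $X$ is not $\sigma$-compact, then for every presentation $\p$ and every $\alpha<\omega_1$ there is a closed discrete $F\subseteq X$ with $\phi_\p(F)>\alpha$.
\end{prop}

\begin{proof}
Call a subset of $X$ small if countably many compact sets cover it. The union $W$ of all small open sets is small by the Lindel\"of property, so $Y=X\setminus W$ is non-empty. If an open set $U$ meets $Y$, then $U\cap Y$ is not totally bounded, since otherwise $U\subseteq W\cup\ol{U\cap Y}$ would be small.

By Lemma \ref{scheme}, it suffices to build an $\alpha$-scheme from points of the dense sequence. We do so by recursion on $|s|$, arranging that every open ball $B_d(y_s,r_s)$ meets $Y$. Start with any $B(n)$ that meets $Y$. Given $y_s$ and $r_s$, choose $r<r_s$ such that $B_d(y_s,r)$ still meets $Y$. For a sufficiently small $\epsilon=2^{-k-1}$ we have $r+2\epsilon<r_s$, and $B_d(y_s,r)\cap Y$ contains infinitely many points at mutual distances at least $5\epsilon$. Assign distinct such points $z_t$ to the children $t$ of $s$. Put $r_t=\epsilon$ and choose $y_t$ in the dense sequence with $d(y_t,z_t)<\epsilon$. Then $B_d(y_t,r_t)$ meets $Y$, and (a) and (b) follow from the triangle inequality.
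\end{proof}

\subsection{Change of metric}

\begin{prop}\label{change}
If $X$ is not compact, then for every $\alpha<\omega_1$ there are a presentation $\p$ and a closed discrete $F\subseteq X$ with $\phi_\p(F)>\alpha$.
\end{prop}

\begin{proof}
Define an ultrametric on $T$ by $e(s,t)=8^{-|s\wedge t|-1}$ for $s\neq t$, where $s\wedge t$ is the longest common initial segment. The points $y_s=s$ and radii $r_s=8^{-|s|}/4$ form an $\alpha$-scheme in $(T,e)$, because $\frac18+\frac1{32}<\frac14$ and $\frac18\geq\frac3{32}$.

Let $d_0$ be a complete compatible metric on $X$. It is not totally bounded, so after rescaling it we may identify $T$ with a subset of $X$ whose points have mutual $d_0$-distances at least $1$. Then $T$ is closed and $e\leq d_0$ on $T$. It suffices to extend $e$ to a complete compatible metric $d$ on $X$: we can then include $T$ in a dense sequence and apply Lemma \ref{scheme}.

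Let a step between two points of $X$ cost their $e$-distance if both lie in $T$, and their $d_0$-distance otherwise. Let $d(x,z)$ be the infimum of the total costs of finite paths from $x$ to $z$. This is a pseudometric. The part of a path between consecutive visits to $T$ costs at least the $e$-distance of its endpoints, so $d=e$ on $T$. Until a path reaches $T$ its steps are measured by $d_0$, so
\begin{equation}\label{compare}
\min\set{d_0(x,z),d_0(x,T)}\leq d(x,z)\leq d_0(x,z).
\end{equation}
These two facts show that $d$ is a metric.

We claim that every $d$-Cauchy sequence $(z_i)_i$ has a $d_0$-convergent subsequence. If $d_0(z_i,T)$ is bounded away from $0$ on a subsequence, that subsequence is $d_0$-Cauchy by \eqref{compare}, and so converges. Otherwise there are $s_i\in T$ with $d_0(z_i,s_i)\to0$. Then $(s_i)_i$ is $e$-Cauchy, so by Lemma \ref{scheme} it takes some value $s$ infinitely often. The corresponding $z_i$ converge to $s$ in $d_0$, which proves the claim.

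As $d\leq d_0$, the claim shows that $d$ is complete. It also shows that if $z_i\to z$ in $d$, then every subsequence has a further subsequence with a $d_0$-limit, and this limit must be $z$. Hence $d$ and $d_0$ have the same convergent sequences.
\end{proof}

\section{Comparison with the Cantor-Bendixson rank}

Given a presentation $\p$ and $F\in\Fc$, define for closed $E\subseteq X$
\[c(E)=\min\set{\beta\mid E\cap F^\beta=\emptyset},\]
and write $c(n)$ for $c(\ol B(n))$. The function $c$ is monotone in $E$, and $c(X)=|F|_\cb$. The next lemma says that in a bounded number of steps we can either leave a given compact set or lower $c$.

\begin{lem}\label{descent}
Let $E$ be a closed set meeting $F$, and let $K\subseteq X$ be compact. There is $k\in\omega$ with the following property. For every ordinal $\eta$ and every $n\in A_F^{\eta+k}$ with $\ol B(n)\subseteq E$, there is $m\in A_F^\eta$ such that $n\prec m$ and
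\[\ol B(m)\cap K=\emptyset\quad\text{or}\quad c(m)<c(E).\]
\end{lem}

\begin{proof}
Each $x\in E$ has an open neighbourhood $V_x$ with $V_x\cap F^{\beta_x}\subseteq\set{x}$ for some $\beta_x<c(E)$. Namely, take $\beta_x=0$ if $x\notin F$, and otherwise take the stage at which $x$ is isolated. By the Lebesgue number lemma, there is $l\geq1$ such that every set of diameter at most $2^{-l}$ meeting $E\cap K$ lies in some $V_x$. Put $k=l+1$.

Let $n$ be as in the statement. Applying the definition of $D$ $l$ times gives $u\in A_F^{\eta+1}$ with $n\prec u$ and $u(1)\geq l$. One more application gives $m_0,m_1\in A_F^\eta$ with $u\prec m_0,m_1$ and $m_0\cw m_1$. If $B(u)$ misses $K$, either $m_i$ will do. Otherwise $B(u)$ meets $E\cap K$, and so lies in some $V_x$. One of the two disjoint balls $\ol B(m_i)$ omits $x$ and therefore misses $F^{\beta_x}$. For this $i$ we have $c(m_i)\leq\beta_x<c(E)$.
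\end{proof}

\subsection{The characterization of compact spaces}

\begin{proof}[Proof of Theorem \ref{A}]
For $3)\Rightarrow2)$ take $f(\xi)=\omega\xi$. For $2)\Rightarrow1)$ apply Proposition \ref{change} with $\alpha=f(1)$.

For $1)\Rightarrow3)$, fix $\p$ and a non-empty $F\in\Fc$. We prove the following by induction on $c(E)$; the case $E=X$ is the required inequality.
\begin{quote}
If $E$ is closed and meets $F$, there is $\eta<\omega c(E)$ such that no $n\in A_F^\eta$ has $\ol B(n)\subseteq E$.
\end{quote}
By compactness, $c(E)$ is a successor ordinal $\beta+1$. Take $k$ from Lemma \ref{descent} with $K=X$, and put $\eta=\omega\beta+k$. If some $n\in A_F^\eta$ had $\ol B(n)\subseteq E$, the lemma would give $m\in A_F^{\omega\beta}$ with $c(m)\leq\beta$. But $\ol B(m)$ meets $F$, so the induction hypothesis for $\ol B(m)$ gives $m\notin A_F^{\omega\beta}$, a contradiction.
\end{proof}

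\subsection{The characterization of $\sigma$-compact spaces}

\begin{proof}[Proof of Theorem \ref{B}]
Each of 3) and 4) implies 2), and $2)\Rightarrow1)$ follows from Proposition \ref{fixed} with $\alpha=f(1)$. Together, 1) and 4) give 3) with $\alpha_\p=0$, because $|X|_{K_\sigma}\geq1$. So only $1)\Rightarrow4)$ remains.

Fix $\p$ and write $X=\bigcup_{j\in\omega}K_j$ with each $K_j$ compact. For $n\in\omega^2$, let $j(n)$ be the least $j$ such that $\ol B(n)$ meets $K_j$, and define
\[m\lhd n\iff n\prec m\text{ and }j(n)<j(m).\]
This relation is well-founded. Indeed, if $n_0\prec n_1\prec\cdots$, then by completeness the balls $\ol B(n_i)$ have a common point. This point lies in some $K_j$, so the numbers $j(n_i)$ are bounded. Choose $\gamma<\omega_1$ and $\rho\colon\omega^2\to\gamma$ such that $m\lhd n$ implies $\rho(m)<\rho(n)$.

Now let $F\in\Fc$ and put $h(n)=\gamma c(n)+\rho(n)$, so that $h$ orders the pairs $(c(n),\rho(n))$ lexicographically. We show by induction on $\xi$ that
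\[n\in A_F^{\omega\xi}\implies h(n)\geq\xi.\]
Let $n\in A_F^{\omega\xi}$ and $\zeta<\xi$. Then $n\in A_F^{\omega\zeta+k}$ for all $k\in\omega$. Lemma \ref{descent}, with $E=\ol B(n)$ and $K=K_{j(n)}$, gives $m\in A_F^{\omega\zeta}$ with $n\prec m$ such that $\ol B(m)$ misses $K_{j(n)}$ or $c(m)<c(n)$. Since $\ol B(m)\subseteq\ol B(n)$, the first alternative implies $m\lhd n$ and $c(m)\leq c(n)$. In both cases $h(n)>h(m)$, and $h(m)\geq\zeta$ by the induction hypothesis. As $\zeta<\xi$ was arbitrary, $h(n)\geq\xi$.

All values of $h$ are below $\gamma(|F|_\cb+1)$. Hence, using \eqref{absorb},
\[\phi_\p(F)\leq\omega\gamma(|F|_\cb+1)\leq|F|_\cb+(\omega\gamma)^\omega.\]
The ordinal $\gamma$ was chosen before $F$, so 4) holds with $\beta_\p=(\omega\gamma)^\omega$.
\end{proof}

\end{document}
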